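\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1.}\ \ }

\title{\bf A Short Proof of the 4-D Gaussian Random Vector Maximum Theorem
and the 3-D Simplex Mean Width Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Sun, Hu and Lan showed that the expected maximum of four jointly
Gaussian standard variables is largest exactly when all their correlations are
$-\frac13$. Equivalently, the regular tetrahedron is the only one of maximal mean
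width among the tetrahedra inscribed in a sphere. We give a short proof, which
includes uniqueness. Its main step shows that a simplicial cone is determined by
one facet and the direction of its Gaussian barycenter. The only result we quote
is Pr\'ekopa's theorem on marginals of log-concave functions.
\end{abstract}

\section{Introduction and main results}

How the maximum of a Gaussian vector depends on its covariance is a basic question
in probability. When the variances are fixed, lowering the correlations raises the
expected maximum, but the correlations cannot all be lowered at will. The Gaussian
random vector maximum (GRVM) conjecture predicted that, for $n$ centered variables
of variance one, the unique best choice is to make every correlation $-\frac1{n-1}$.

The question has a geometric form. The mean width of a convex body $K\subset\R^d$ is
$$
w(K)=2\int_{S^{d-1}}\max_{x\in K}\ip{u}{x}\,d\sigma(u),
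$$
where $\sigma$ is the uniform probability measure on the sphere. The simplex mean
width (SMW) conjecture predicted that the regular simplex maximizes $w$ among the
simplices inscribed in the unit ball. The two conjectures are equivalent for
$n=d+1$; their history is told by Litvak \cite{Litvak}.

Both are now theorems. Sun, Hu and Lan \cite{SHL} treated $n=4$ by differentiating
in the covariance and proving that a special function of three variables is
monotone. For $n=4$ the inequality can also be derived from Fejes T\'oth's moment
theorem on the sphere \cite{FT} (see the accounts in \cite{M2,JLTW}), and Goldsmith
\cite{G1} gave a proof based on a Hessian computation. Mulgund \cite{M1} settled
all dimensions, and the equality cases were also obtained by Su, Yang, Xu and
I \cite{SYXI}. Stronger comparisons followed: Mulgund \cite{M2} proved stochastic
domination of the maxima, and Jin, Li, Tan and Wang \cite{JLTW} proved the
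spherical cap conjecture.

Our aim is a proof for $n=4$ that is as simple as possible. Let $\mathcal G$ be the
class of centered Gaussian vectors $X=(X_1,X_2,X_3,X_4)$ with unit variances,
singular covariance being allowed, and put $\mathcal M(X)=E[\max_iX_i]$. We prove
the following two results of \cite{SHL}.

\begin{thm}\label{main}
A vector $X\in\mathcal G$ maximizes $\mathcal M$ over $\mathcal G$ if and only if
$E[X_kX_l]=-\frac13$ whenever $k\ne l$.
\end{thm}

\begin{thm}\label{width}
A tetrahedron with vertices on $S^2$ has the largest mean width among all such
tetrahedra if and only if it is regular.
\end{thm}

The idea is the following. At a maximum, each vertex of the tetrahedron points to
the Gaussian barycenter of its normal cone. Reflect one normal cone in the facet
that it shares with another. We get two cones with a common facet and the same
barycenter direction, and Theorem \ref{key} below says that such cones coincide.
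Each of these reflections is therefore a symmetry of the tetrahedron, which must
be regular.

This plan is due to Goldsmith \cite{G2}, who also stated Theorem \ref{key} in
terms of spherical centroids. In the version of \cite{G2} available to us, the
proof of the inequality on which that statement rests is left unfinished. Our
contribution is a short proof of Theorem \ref{key}. It adapts the matching of
masses along two rays that goes back to Busemann \cite{Bu} and Ball \cite{Ba}.
The closest complete argument we know is that of \cite{JLTW}, where adjacent facets
are also compared by reflection and convexity. That argument proves much more, and
uses a positive semidefinite matrix of ridge weights, a projective chart and the
critical Borell--Brascamp--Lieb inequality. A tangent inequality for the reciprocal
of a Gaussian mass, as in (\ref{tangent}) below, is used in \cite{M2} within an
induction on $n$. The present proof needs no derivative in the covariance, no
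Hessian or second variation, no spherical trigonometry and no induction.

Section 2 contains two elementary computations. In Section 3 we deduce Theorems
\ref{main} and \ref{width} from Theorem \ref{key}, which is proved independently in
Section 4. Section 5 contains two remarks.

\section{Planar and regular configurations}

Let $\gamma$ denote the standard Gaussian measure on the Euclidean space under
consideration. For a Borel set $C$ and a quadruple of vectors $v=(v_1,\dots,v_4)$, put
$$
m(C)=\int_Cz\,d\gamma(z),\qquad F(v)=\int\max_i\ip{v_i}{z}\,d\gamma(z).
$$
If the covariance matrix of $X$ is the Gram matrix of $v$, then $\mathcal M(X)=F(v)$.
In particular, $F(v)$ does not depend on the ambient space. As in
\cite[Section 4]{SHL}, we shall rule out planar maximizers by comparing two numbers.

\begin{lem}\label{planar}
If $v_1,\dots,v_4$ are unit vectors in $\R^2$, then $F(v)\le 2/\sqrt\pi$.
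\end{lem}

\proof Split the plane into sectors $C_1,\dots,C_4$, some possibly empty, such that
$\ip{v_i}{z}$ is the largest of the four inner products for $z\in C_i$. Their angles
$\omega_i$ add up to $2\pi$. Polar coordinates give
$\|m(C_i)\|=\sin(\omega_i/2)/\sqrt{2\pi}$. Since the sine is concave on $[0,\pi]$,
$$
F(v)=\sum_i\ip{v_i}{m(C_i)}\le\sum_i\frac{\sin(\omega_i/2)}{\sqrt{2\pi}}
\le\frac{4\sin(\pi/4)}{\sqrt{2\pi}}=\frac2{\sqrt\pi}.
$$
\qed

\begin{lem}\label{regular}
If $X\in\mathcal G$ has all correlations equal to $-\frac13$, then
$$
\mathcal M(X)=\frac{2\sqrt3\,\arccos(-\frac13)}{\pi^{3/2}}>\frac2{\sqrt\pi}.
$$
\end{lem}

\proof Let $Z_1,\dots,Z_4$ be independent standard normal variables, with density
$\phi$, distribution function $\Phi$ and average $\bar Z$. We may take
$X_i=\frac2{\sqrt3}(Z_i-\bar Z)$, so that $\mathcal M(X)=\frac2{\sqrt3}E[\max_iZ_i]$.
Integration by parts gives
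$$
E[\max_iZ_i]=4\int_\R t\phi\Phi^3\,dt=12\int_\R\phi^2\Phi^2\,dt
=\frac6{\sqrt\pi}\,P\{\sqrt2Z_1<Z_3,\ \sqrt2Z_2<Z_3\}.
$$
The last event is a wedge of angle $\arccos(-\frac13)$, so its probability is
$\arccos(-\frac13)/(2\pi)$. The strict inequality follows from
$\arccos(-\frac13)>\frac\pi2+\frac13>\frac\pi{\sqrt3}$.\qed

\section{Proof of Theorem \ref{main}}

The covariance matrices of the vectors in $\mathcal G$ are exactly the Gram matrices
of four unit vectors in $\R^4$. The continuous function $F$ has a maximum on
$(S^3)^4$. It therefore suffices to show that every maximizer $v$ satisfies
$\ip{v_k}{v_l}=-\frac13$ for $k\ne l$. Fix a maximizer $v$. By Lemma \ref{regular},
$F(v)>2/\sqrt\pi$.

\step{1} {\it The $v_i$ are the vertices of a nondegenerate tetrahedron in $\R^3$.}

Let $u$ be the point of their affine hull nearest to the origin. The vectors $v_i-u$
are orthogonal to $u$, so they all have length $r=\sqrt{1-\|u\|^2}$. Since
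$\ip uz$ has mean zero, homogeneity and maximality give
$$
F(v)=F(v_1-u,\dots,v_4-u)\le rF(v).
$$
Hence $u=0$, and the affine hull is a linear subspace. By Lemma \ref{planar} its
dimension is three. From now on we identify it with $\R^3$.

\step{2} {\it Each vertex points to the barycenter of its normal cone.}

Let $C_i=\{z\in\R^3:\ip{v_i}z\ge\ip{v_j}z\text{ for all }j\}$. These four cones
partition $\R^3$ up to a null set. Each has nonempty interior and lies in a
half-space bounded by a plane through the origin, so $m(C_i)\neq0$. With
$v_i'=m(C_i)/\|m(C_i)\|$, we have
$$
F(v)=\sum_i\ip{v_i}{m(C_i)}\le\sum_i\ip{v_i'}{m(C_i)}
=\sum_i\int_{C_i}\ip{v_i'}z\,d\gamma(z)\le F(v')\le F(v).
$$
Equality holds throughout, and so
\begin{equation}\label{centroid}
v_i=\frac{m(C_i)}{\|m(C_i)\|},\qquad 1\le i\le4.
\end{equation}

\step{3} {\it The tetrahedron is regular.}

Write $\cone(\cdot)$ for the set of nonnegative linear combinations, and let $n_k$ be
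the outer unit normal of the face opposite $v_k$. For $j,k\ne i$, the number
$\ip{v_i-v_j}{n_k}$ is positive if $j=k$ and zero otherwise. Hence the three vectors
$n_k$, $k\ne i$, form a basis, and $C_i=\cone(n_k:k\ne i)$.

Let $R$ be the reflection in the plane $(v_1-v_2)^\perp$. It exchanges $v_1$ and
$v_2$, and it fixes $n_3$ and $n_4$. Thus
$$
C_1=\cone(n_3,n_4,n_2),\qquad RC_2=\cone(n_3,n_4,Rn_1).
$$
By (\ref{centroid}), both $m(C_1)$ and $m(RC_2)=R\,m(C_2)$ are positive multiples of
$v_1$. Theorem \ref{key} of the next section now gives $Rn_1=n_2$. It follows that $R$
maps $C_3=\cone(n_1,n_2,n_4)$ onto itself, and so $Rv_3=v_3$ by (\ref{centroid}).
Therefore $\ip{v_1}{v_3}=\ip{v_2}{v_3}$.

The same holds for any three distinct indices, so all six inner products have a
common value $\rho<1$. Four vectors in $\R^3$ have Gram determinant zero, that is,
$(1-\rho)^3(1+3\rho)=0$. Hence $\rho=-\frac13$.\qed

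\noindent{\bf Proof of Theorem \ref{width}.}\ \ If $K$ has vertices
$v_1,\dots,v_4\in S^2$, polar coordinates give
$F(v)=\frac12w(K)\int_{\R^3}\|z\|\,d\gamma(z)$. Now apply Theorem \ref{main}.\qed

\section{Injectivity of the barycenter direction}

We use Pr\'ekopa's theorem \cite{P}: if $f:\R^k\times\R^l\to[0,\infty)$ is log-concave
and $\int f(z,\xi)\,d\xi$ is finite for every $z$, then this integral is a
log-concave function of $z$.

\begin{thm}\label{key}
Let $(a,b,x)$ and $(a,b,y)$ be bases of $\R^3$. If $m(\cone(a,b,y))$ is a positive
multiple of $m(\cone(a,b,x))$, then $y$ is a positive multiple of $x$.
\end{thm}

\proof Define
$$
G(z)=\int_0^\infty\!\!\int_0^\infty e^{-\|z+pa+qb\|^2/2}\,dp\,dq,\qquad z\in\R^3.
$$
This function is positive. It is real analytic, being $e^{-\|z\|^2/2}$ times an
everywhere convergent Laplace transform. If $-e\notin\cone(a,b)$, then by compactness
$\|re+pa+qb\|\ge c(r+p+q)$ for some $c>0$ and all $r,p,q\ge0$. Hence $G$ and
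$\nabla G$ decay exponentially along every ray with such a direction $e$. This
applies to $e=x$, to $e=y$, and to at least one of the two directions of any line.

\step{1} {\it The function $1/G$ is strictly convex.}

By Pr\'ekopa's theorem $G$ is log-concave, so $1/G$ is convex. Suppose that $1/G$ is
affine on a segment. By analyticity it is affine on the whole line, and being
positive it is constant there. This is impossible, because $G$ tends to zero at one
end of the line.

\step{2} {\it The hypothesis in terms of $G$.}

The substitution $z=sx+pa+qb$ gives
\begin{equation}\label{N}
N(x):=-\int_0^\infty\nabla G(sx)\,ds
=\frac{(2\pi)^{3/2}}{|\det(a,b,x)|}\,m(\cone(a,b,x)),
\end{equation}
and likewise for $y$. Since $N(\lambda y)=N(y)/\lambda$ for $\lambda>0$, we may rescale
$y$ so that $N(x)=N(y)=:N$. The fundamental theorem of calculus along the two rays
then gives
\begin{equation}\label{equal}
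\ip Nx=\ip Ny=G(0)>0.
\end{equation}
Suppose that $x\ne y$. By (\ref{equal}), $sx\neq ty$ for all $s,t>0$.

\step{3} {\it Comparison of the two rays.}

Put $g(s)=G(sx)$ and $h(t)=G(ty)$, and define $t=t(s)$ by
\begin{equation}\label{match}
\int_s^\infty\frac{g(r)}r\,dr=\int_t^\infty\frac{h(r)}r\,dr.
\end{equation}
Each side decreases smoothly from $\infty$ to $0$, with nonzero derivative. So $t(s)$
is an increasing diffeomorphism of $(0,\infty)$, and $t'=t\,g(s)/(s\,h(t))$. By Step 1,
$1/G$ lies strictly above its tangent plane at $sx$:
\begin{equation}\label{tangent}
\frac1{h(t)}>\frac1{g(s)}-\frac{\ip{\nabla G(sx)}{ty-sx}}{g(s)^2}.
\end{equation}
Multiply by $g(s)^2/t$ and use $\ip{\nabla G(sx)}x=g'(s)$ to get
$$
\ip{\nabla G(sx)}y>\frac{g(s)+sg'(s)}t-\frac{g(s)^2}{t\,h(t)}
=\frac d{ds}\left(\frac{s\,g(s)}{t(s)}\right).
$$
Thus the function
$$
\Psi(s)=\frac{s\,g(s)}{t(s)}+\int_s^\infty\ip{\nabla G(rx)}y\,dr
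$$
is strictly decreasing. It tends to $0$ as $s\to\infty$, so its limit as
$s\downarrow0$ lies in $(0,\infty]$. As $s\downarrow0$, we have $g(s)\to G(0)$, while the
integral tends to $-\ip Ny=-G(0)$. Therefore $s>t(s)$ for all small $s$.

Exchanging $x$ and $y$ preserves the hypotheses and, by (\ref{match}), replaces
$t(\cdot)$ by its inverse. So the same argument gives $t(s)>s$ for all small $s$.
This contradiction shows that $x=y$.\qed

\section{Some remarks}

\subsection{The convex body behind Theorem \ref{key}}

Ball \cite{Ba} associated with a log-concave function $G$ and a number $p$ the body
whose radial function is proportional to $(\int_0^\infty G(sx)s^{p-1}ds)^{1/p}$. In
the limit $p\to0$, the logarithm of its gauge is, up to constants,
$$
\int_0^\infty\big(G(0)1_{\{s\le1\}}-G(sx)\big)\frac{ds}s,
$$
and the gradient of this expression is $N(x)$. So (\ref{N}) identifies the barycenter
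direction of $\cone(a,b,x)$ with the normal to the limiting body in the direction
$x$, and Theorem \ref{key} expresses a strict convexity property of that body. This
explains the weight $dr/r$ in (\ref{match}).

\subsection{Higher dimensions}

The proof of Theorem \ref{key} works unchanged in $\R^d$, with $a,b$ replaced by $d-1$
independent vectors. So does Step 3 of Section 3. Hence, in every dimension, the
regular simplex is the only nondegenerate inscribed simplex whose vertices point to
the barycenters of their normal cones. The assumption $n=4$ was needed only to exclude
degenerate maximizers, through Lemmas \ref{planar} and \ref{regular}. We do not
address that step for $n\ge5$; complete proofs in that range are in
\cite{M1,M2,JLTW}.

\end{document}
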